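\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Reflection matrices from a two-by-two identity]
{Reflection matrices of affine type\\ from a two-by-two identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regelskis and Vlaar listed the K-matrices of the vector representation for the
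coideal subalgebras attached to generalized Satake diagrams of types
${\rm A}^{(1)}_n$, ${\rm B}^{(1)}_n$, ${\rm C}^{(1)}_n$ and ${\rm D}^{(1)}_n$.
Their formulas were found by computer for $n\le 15$ and extrapolated. We prove the
whole list by hand in every rank, together with uniqueness. The untwisted
K-matrices are assembled from one $2\times2$ matrix, and the generators of the
subalgebra factor through the plane on which it acts. The $4\times4$ blocks of the
non-quasistandard cases are the same matrix with entries in a two-dimensional
commutative algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The reflection equation}

Integrable boundary conditions are described by solutions of the reflection
equation of Cherednik \cite{Ch} and Sklyanin \cite{Sk}. This equation is
quadratic, but its solutions can be sought through a linear problem \cite{DG,DM}.
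Let $\rho_u$ be the vector representation of a quantum affine algebra with antipode
$S$, and let $B$ be a right coideal subalgebra. One looks for a rational
matrix-valued function $K(u)$, called a \emph{K-matrix}, and a constant $\eta\ne0$
satisfying the untwisted or the twisted intertwining equation:
\begin{align}
K(u)\,\rho_{\eta u}(b)&=\rho_{\eta/u}(b)\,K(u) &&\text{for all } b\in B,\label{untw}\\
K(u)\,\rho_{\eta u}(b)&=\rho_{\eta/u}(S(b))^{\tp}\,K(u) &&\text{for all } b\in B.\label{tw}
\end{align}

Regelskis and Vlaar \cite{RV1} studied this problem for the coideal subalgebras of
Letzter and Kolb \cite{Le,Ko}, which they extended to generalized Satake diagrams.
Their main theorem \cite[Thm.~9.3]{RV1} gives the K-matrices for the four classical
untwisted affine types. As \cite[Rmk.~9.4]{RV1} explains, it rests on computer
algebra for $n\le15$. For general $n$, existence is left to long direct
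calculations, of which one (type A.4) is given, and uniqueness is left open.

In type A more is known. Solutions of the reflection equation were constructed by
baxterization in \cite{KM} and classified in \cite{RV2}, and quasi-split
intertwiners are treated in \cite{KOW}. The commutation of a type AIII subalgebra
with a Hecke generator, which is close to our type A.3, underlies the Schur
dualities of \cite{BW,FLLLWW,SW}. In arbitrary type, Appel and Vlaar
\cite{AV1,AV2} deduced existence and uniqueness of trigonometric K-matrices from a
universal K-matrix; that argument does not compute the entries. Classical analogues
for affine superalgebras appear in \cite{MS}. We know of no earlier proof of the
full list in all ranks.

\subsection{Summary of present work}

We prove the theorem of Regelskis and Vlaar for all $n$ (Theorem~\ref{T:main}),
with a few misprints corrected (Remark~\ref{R:compare}). The proof uses no
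computer, no universal K-matrix and no lemma of \cite{RV1}.

The idea is as follows. The diagram cuts the vector representation into a left
block, a chain of planes and a right block. On each plane $K(u)$ is the same
matrix $\kappa(u)$, essentially the six-vertex K-matrix of \cite{dVGR,GZ}. A
one-line identity writes $\kappa(u)$ in two ways as a diagonal matrix plus a matrix
of rank one. The first expression attaches the right block to a plane and the
second attaches the left block. A typical generator of $B$ consists of maps from
one piece to a neighbouring piece, and these factor through $\K^2$. Every factor
intertwines, so the generator does. The sizes of the blocks enter only through an
eigenvalue of the square of Lusztig's braid operator. This eigenvalue produces
the powers of $q$ in the formulas.

For uniqueness we use a degeneration due to Appel and Vlaar \cite{AV2}, who build
on \cite{HJ}. In the vector representation it takes a few lines, which we include.

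\subsection{Outline}

Section~\ref{S:prelim} fixes the algebras, the diagrams and the action of the braid
operator. Section~\ref{S:dress} treats dressing and uniqueness, and
Section~\ref{S:two} contains the $2\times2$ identity. The main theorem is stated
and proved in Section~\ref{S:main}. Section~\ref{S:RE} returns to the reflection
equation.

\subsection{Notation}

We work over an algebraic closure $\K$ of $\mathbb C(q)$, and $u$ is an
indeterminate. If $z$ is a nonzero multiple of a standard basis vector, $z^*$ is
the covector with $z^*(z)=1$ that kills the other standard basis vectors. A pair of
vectors $(z_1,z_2)$ is read as a map $\K^2\to V$, and a pair of covectors
$(\phi_1,\phi_2)^\tp$ as a map $V\to\K^2$. We often write $b$ for $\rho_u(b)$.

\section{Quantum pair algebras and the vector representation}\label{S:prelim}

The definitions in this section are those of \cite{RV1}, with the basis relabelled.

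\subsection{Quantum pair algebras}

Let $U$ be the quantum affine algebra of type ${\rm A}^{(1)}_{n\ge1}$,
${\rm B}^{(1)}_{n\ge3}$, ${\rm C}^{(1)}_{n\ge2}$ or ${\rm D}^{(1)}_{n\ge4}$. Its
Cartan matrix is $(a_{ij})$ and its generators are $x_i,y_i,k_i^{\pm1}$ for
$i\in I=\{0,\dots,n\}$. We have $q_i=q$, except that $q_n=q^{1/2}$ in type B and
$q_0=q_n=q^2$ in type C. The conventions are
\[
\Delta(y_i)=y_i\otimes k_i^{-1}+1\otimes y_i,\qquad
S(x_i)=-k_i^{-1}x_i,\quad S(y_i)=-y_ik_i,\quad S(k_i)=k_i^{-1}.
\]

A generalized Satake diagram $(X,\tau)$ consists of a set $X\subset I$ of
\emph{black} nodes and a diagram involution $\tau$; the ones we need are listed in
Section~\ref{S:diagrams}. The other nodes are \emph{white}. Let $w_X$ be the
longest element of the Weyl group of $X$, and let $T_{w_X}$ be the corresponding
product of Lusztig's automorphisms $T_i=T''_{i,1}$. The algebra $B=B_{c,s}$ is
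generated by $x_i,y_i,k_i^{\pm1}$ for black $i$, and by $k_jk_{\tau(j)}^{-1}$ and
\begin{equation}\label{bj}
b_j=y_j-c_j\,T_{w_X}(x_{\tau(j)})\,k_j^{-1}-s_jk_j^{-1}
\qquad (c_j\in\K^\times,\ s_j\in\K)
\end{equation}
for white $j$. We put $b_i=y_i$ for black $i$.

A white orbit $\{j,\tau(j)\}$ of size two is \emph{special} if its nodes are
joined to each other or to a black node. Let $I_{\rm ns}$ be the set of white
$\tau$-fixed nodes without black neighbours. A white orbit $\{j\}$ is
\emph{special} if $j\in I_{\rm ns}$ and $a_{ij}$ is even for all
$i\in I_{\rm ns}$. We call $B_{c,s}$ a \emph{quantum pair (QP) algebra} if
$c_j=c_{\tau(j)}$ on all non-special orbits, and $s_j=0$ unless $\{j\}$ is a
special orbit.

\subsection{The vector representation}

In type A let $N=n+1$ and let $V$ have basis $e_1,\dots,e_N$. Put
$e_{i+N}=u^{-1}e_i$. Then $x_i=e_ie_{i+1}^*$ and $y_i=e_{i+1}e_i^*$, with nodes
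read modulo $N$.

In the other types $V$ has basis $e_{\pm1},\dots,e_{\pm n}$, together with $e_0$ in
type B, and $N=\dim V$. Put $\vartheta=1$ in types B, D and $\vartheta=-1$ in type
C. For $1\le a\le n$ write
\[
\bar a=n+1-a,\qquad v_a=e_{-\bar a},\qquad v_{a'}=e_{\bar a}.
\]
For $0<j<n$,
\begin{equation}\label{xy}
x_j=v_jv_{j+1}^*-v_{(j+1)'}v_{j'}^*,\qquad
y_j=v_{j+1}v_j^*-v_{j'}v_{(j+1)'}^*.
\end{equation}
In type B we put $v_{n+1}=e_0$ and $v_{(n+1)'}=q^{-1/2}e_0$. Then $x_n,y_n$ are
given by \eqref{xy} times $\beta=(q^{1/2}+q^{-1/2})^{1/2}$. In type C,
\[
x_n=v_nv_{n'}^*,\quad y_n=v_{n'}v_n^*,\qquad
x_0=u\,v_{1'}v_1^*,\quad y_0=u^{-1}v_1v_{1'}^*.
\]
For the forks we use two involutions, which fix all basis vectors not shown:
\[
Z_L:\ v_1\mapsto-u\,v_{1'},\ \ v_{1'}\mapsto-u^{-1}v_1,\qquad\qquad
Z_R:\ v_n\leftrightarrow v_{n'}.
\]
In types B and D, conjugation by $Z_L$ exchanges the generators at nodes $0$ and
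$1$. In type D, conjugation by $Z_R$ exchanges those at nodes $n-1$ and $n$. Both
fix the remaining generators.

In every type the standard basis vectors have distinct weights. The element $k_i$
acts on them by $q^{(\alpha_i,\,\cdot\,)}$, where $v_a,v_{a'}$ have weights
$\pm\epsilon_a$ (in type A, $e_a$ has weight $\epsilon_a$) and the $\epsilon_a$ are
orthonormal.

\subsection{Generalized Satake diagrams}\label{S:diagrams}

The following list contains all the representative diagrams to which
\cite[Thm.~9.3]{RV1} refers.

\smallskip\noindent\emph{Families A.1, A.2, A.4} ($N>2$). These are
$(\emptyset,{\rm id})$ and, for even $N$, $(\{1,3,\dots,N-1\},{\rm id})$ and
$(\emptyset,\,i\mapsto i+N/2)$.

\smallskip\noindent\emph{Family A.3.} Here $\tau(i)=t-i$, where $t=N$, or $t=N-1$
with $N$ even. The white nodes are $\ell,\ell+1,\dots,r$ and their images, where
$0\le\ell\le r\le t/2$. We put $d=1$, $v_a=e_a$ and $v_{a'}=e_{t+1-a}$. In
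particular $v_0=u\,e_N$.

\smallskip\noindent\emph{Families B.$d$, C.$d$, D.$d$ with $d\in\{1,2\}$}, together
called BCD.12. Here $0\le\ell\le r\le n$ and $d$ divides $r-\ell$. The nodes
$\ell,\ell+d,\dots,r$ are white. The only other white nodes are the \emph{twins}:
node $0$ if $\ell=1$ in type B or D, and node $n$ if $r=n-1$ in type D. The
involution swaps $0,1$ if $\ell$ is odd in type B or D, swaps $n-1,n$ if $n-r$ is
odd in type D, and fixes everything else. If $\ell=r$ the diagram does not depend
on $d$, and we take $d=2$.

In both A.3 and BCD.12 we allow $r=N/2$ only when $\ell=0$.

\smallskip\noindent\emph{Families C.4, D.4.} Here $\tau(i)=n-i$ and
$X=\{\ell+1,\dots,n-\ell-1\}$, where $0\le\ell\le n/2$.

\smallskip
The special orbits can be read off the diagrams. In A.3 they are the orbits of
$\ell$ and $r$, unless $X=I\setminus\{0\}$. In C.1 and BD.2 they are $\{0\}$ if
$\ell=0<r$, $\{n\}$ if $r=N/2$, and the orbits of the twins. In CD.4 they are the
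orbit of $\ell$ and, in type D with $\ell=1$, also $\{0,n\}$. The only others occur
in the three \emph{non-quasistandard} cases:
\begin{itemize}
\item[(N1)] BCD.1 with $\ell\ge1$ and $r=\ell+2$: the orbit $\{\ell+1\}$;
\item[(N2)] BD.1 with $(\ell,r)=(0,2)$: the orbits $\{0\}$ and $\{1\}$;
\item[(N3)] B.1 with $(\ell,r)=(n-1,n)$: the orbit $\{n\}$.
\end{itemize}

For A.3 and BCD.12 we decompose
\[
V=L\oplus P_{\ell+1}\oplus\dots\oplus P_r\oplus R .
\]
The \emph{plane} $P_a$ has the ordered basis $(v_a,w_a)$. If $d=1$ then
$w_a=v_{a'}$. If $d=2$ then $w_a=v_{(a+1)'}$ and $w_{a+1}=-v_{a'}$ for each black
$a$ between $\ell$ and $r$. The \emph{right block} $R$ is spanned by
$e_{r+1},\dots,e_{t-r}$ in type A, and by the $e_i$ with $|i|\le n-r$ otherwise.
The \emph{left block} $L$ is spanned by the remaining standard basis vectors.

\subsection{The braid operator}

We use two standard facts. First, by \cite[5.2.2, 37.1.2, 39.4.3]{Lu}, the $T_i$
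are implemented on $V$ by conjugation with operators that satisfy the braid
relations and reflect weights. If $x_iz=0$ and $k_iz=q_i^ez$, these operators
satisfy
\begin{equation}\label{Lus}
T_i\,z=(-q_i)^e\,y_i^{(e)}z,\qquad T_i\,y_i^{(e)}z=z,
\end{equation}
where $y_i^{(e)}$ is the divided power. Second, by \cite[Lem.~3.4]{Ko},
\begin{equation}\label{Kolb}
T_{w_X}(y_i)=-k_{\tau(i)}^{-1}x_{\tau(i)},\qquad T_{w_X}(k_i)=k_{\tau(i)}^{-1}
\qquad(i\in X).
\end{equation}

Let $T$ be the operator implementing $T_{w_X}$; it is a monomial matrix. In type
A.3 put $\Theta=T$ and $\tilde k_j=k_{\tau(j)}$. In types BCD.12 put
$\tilde k_j=k_j$, and let $\Theta$ be $T$ times those of $Z_L,Z_R$ whose swaps
occur in $\tau$. In the latter types
$T_{w_X}(x_{\tau(j)})=\Theta x_j\Theta^{-1}$ on $V$.

\begin{lemma}\label{L:Theta}
Consider a diagram of type A.3 or BCD.12 with $X\ne I\setminus\{0\}$. If $d=1$ then
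$\Theta$ is the identity on the planes. If $d=2$ and $a$ is a black node between
$\ell$ and $r$, then $\Theta v_{a+1}=v_a$ and $\Theta v_a=-qv_{a+1}$, and likewise
for $w_a,w_{a+1}$. On the blocks, when these are nonzero,
\begin{align*}
\Theta v_\ell&=\gamma_Lu\,v_{\ell'},&
k_\ell\Theta v_{\ell'}&=\zeta_L(\gamma_Lu)^{-1}v_\ell,\\
\Theta v_{(r+1)'}&=\gamma_R\,v_{r+1},&
\tilde k_r\Theta v_{r+1}&=\zeta_R\gamma_R^{-1}v_{(r+1)'}.
\end{align*}
For $E\in\{L,R\}$ the constants are $\gamma_E=1$ and $\zeta_E=-(-q)^{\dim E}$ in
type A. Otherwise
\[
\zeta_E=\vartheta q^{\dim E-\vartheta},\qquad \gamma_L=\vartheta(-1)^\ell,\qquad
\gamma_R=\begin{cases}(-1)^{n-r}q^{-1/2}&\text{in type B},\\
(-1)^{n-r-1}&\text{in types C, D}.\end{cases}
\]
\end{lemma}

\begin{proof}
Take an irreducible summand of $V$ for the black generators, and a path of weights
from its lowest to its highest vector. By \eqref{Lus}, $T$ raises the lowest vector
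by applying the divided powers of the $x_i$ along the path. Moreover $T^2$
multiplies the highest vector by one factor $-q_i$ for each step.

The first statement gives the $\gamma_E$. The product in the second is $(-q)^{M-1}$
for the vector representation of $\mathfrak{sl}_M$, $q^{M-2}$ for
$\mathfrak{so}_M$, and $-q^M$ for $\mathfrak{sp}_M$. Taking $\mathfrak{sl}_2$ gives
the formulas on the planes. The Cartan factor contributes one more $q$, which gives
$\zeta_E$. The involutions $Z_L,Z_R$ fix the extremal vectors of a block, unless the
block is a two-dimensional orthogonal one. In that case, and for $R=\K e_0$, the
operator $T$ is trivial on the block and the formulas follow from the definitions.
\end{proof}

\begin{lemma}\label{L:max}
If $X=I\setminus\{0\}$, then $T_{w_X}(x_0)k_0^{-1}$ acts as a nonzero constant times
$u^2y_0$. In type CD.4 with $\ell=0$ and $j\in\{0,n\}$, the element
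$T_{w_X}(x_{\tau(j)})k_j^{-1}$ acts as a nonzero constant times $u\,y_j$.
\end{lemma}

\begin{proof}
The matrices being compared are nonzero, have the same finite weight and contain
the same power of $u$. In types A and C only one matrix unit has this weight. In
types B and D there are two. Let $i$ be the other node of the fork containing $j$.
Since $x_{\tau(j)}$ commutes with $y_{\tau(i)}$ and $k_{\tau(i)}$, \eqref{Kolb}
shows that both matrices commute with $x_i$. By \eqref{xy} this fixes the ratio of
their two entries.
\end{proof}

\section{Dressing and uniqueness}\label{S:dress}

\subsection{Dressing}

We recall the reduction of \cite[Sec.~7.2]{RV1}. Given $\chi_i\in\K^\times$, let
$\Ad\chi$ be the Hopf automorphism $x_i\mapsto\chi_ix_i$,
$y_i\mapsto\chi_i^{-1}y_i$, $k_i\mapsto k_i$. A \emph{dressing matrix} is a
diagonal matrix $G$ of determinant one which, outside type A, has mutually inverse
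entries on $v_a$ and $v_{a'}$. We can choose $G$ so that conjugation by it scales
$x_i$ by $\chi_i$ for all $i\ge1$. Then
\begin{equation}\label{dress}
\rho_u\circ\Ad\chi=G\,\rho_{\eta u}(\,\cdot\,)\,G^{-1},
\end{equation}
where $\eta$ is the value of $\chi$ on the null root. Hence if $(K,1)$ solves
\eqref{untw} for $\Ad\chi(B)$, then $(G^{-1}KG,\eta)$ solves it for $B$. For
\eqref{tw} the same holds with $GKG$. These are the \emph{dressed} versions of $K$.

\begin{lemma}\label{L:dress}
Two QP algebras with the same diagram are related by some $\Ad\chi$ if they have
the same \emph{invariants}: $c_j/c_{\tau(j)}$ on the special orbits of size two,
and $s_j^2/c_j$ on those of size one.
\end{lemma}

\begin{proof}
Take $\chi_i=1$ for black $i$. By \eqref{bj}, $\Ad\chi$ replaces $(c_j,s_j)$ by
$(\chi_j\chi_{\tau(j)}c_j,\chi_js_j)$. Now solve for $\chi$ on each orbit.
\end{proof}

\subsection{Uniqueness}

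\begin{lemma}\label{L:unique}
The matrices $\rho_u(B)$ span $\End(V)$ over $\K(u)$. If $(K,\eta)$ is a nonzero
solution of \eqref{untw} or \eqref{tw}, then $K$ is invertible. Up to a factor in
$\K(u)$, the only nonzero solutions of that equation are then $(K(u),\eta)$ and
$(K(-u),-\eta)$.
\end{lemma}

\begin{proof}
A nonzero subspace stable under all $\rho_1(y_i)$ contains a vector killed by
$y_1,\dots,y_n$. So it contains the lowest weight vector, from which the $y_i$,
including $y_0$, reach every basis vector. By Burnside's theorem, words in the
$\rho_1(y_i)$ span $\End(V)$.

Let $z$ be an indeterminate and put $\chi_i=z$ for all $i$. By \eqref{dress}, over
an extension field, $\rho_1\circ\Ad\chi$ is conjugate to $\rho_{z^H}$, where $H$ is
the height of the null root. The matrix $z\rho_1(\Ad\chi(b_i))$ is a polynomial in
$z$ with constant term $\rho_1(y_i)$. Words that are independent at $z=0$ are
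independent over $\K(z)$, which proves the first claim. By Schur's lemma, nonzero
solutions are invertible, and two with the same $\eta$ are proportional.

It remains to compare $\eta$ with the constant $\eta'$ of another nonzero solution.
Taking traces in the two equations shows that $\tr\rho_u(b)$ is invariant under
$u\mapsto(\eta'/\eta)^2u$ for each $b\in B$. Take the word of length $H$ in the
$y_i$ that carries the highest weight vector down the basis and back to itself by
one use of $y_0$. Its trace is nonzero. If $b$ is the same word in the $b_i$, the
limit $z\to0$ shows that $u^{-1}$ has a nonzero coefficient in $\tr\rho_u(b)$.
Thus $\eta'=\pm\eta$. Finally, $(K(-u),-\eta)$ is clearly a solution.
\end{proof}

\section{A K-matrix of size two}\label{S:two}

Let $\eps=\pm1$, and let $\la,\mu$ be units of a finite-dimensional commutative
$\K$-algebra. This algebra is $\K$ itself until Section~\ref{S:nqs}. Put
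\begin{gather*}
f_1(u)=\la\mu-u,\qquad f_2(u)=\la^{-1}+\eps(\mu u)^{-1},\qquad
h=\frac{f_1(u^{-1})}{f_1(u)},\qquad g=\frac{u-u^{-1}}{f_1(u)f_2(u)},\\
m(z)=\begin{pmatrix}\eps z&1\\ \eps&z^{-1}\end{pmatrix},\qquad
\kappa(u)=\kappa_{\la,\mu}(u)=1+g\,m(\la).
\end{gather*}

\begin{lemma}\label{L:key}
We have
\begin{equation}\label{key}
\kappa=1+g\,m(\la)=h\diag(u^2,1)+g\,m(-\eps\mu u).
\end{equation}
Consequently
\begin{align}
\kappa\,(1,-\eps\la)^\tp&=(1,-\eps\la)^\tp,&
(1,-\la)\,\kappa&=(1,-\la),\label{right}\\
\kappa\,(1,\mu u)^\tp&=u^2h\,(1,\mu u^{-1})^\tp,&
(\eps\mu^{-1}u^{-1},1)\,\kappa&=h\,(\eps\mu^{-1}u,1).\label{left}
\end{align}
\end{lemma}

\begin{proof}
We have $m(\la)-m(-\eps\mu u)=f_2\diag(\la\mu u,1)$, while $1+gf_2=h$ and
$1+\la\mu u\,gf_2=u^2h$. This is \eqref{key}. The rest follows because $m(z)$ kills
the column $(1,-\eps z)^\tp$ and the row $(1,-z)$.
\end{proof}

\begin{defn}
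Let two spaces carry operators $K_1(u)$ and $K_2(u)$. A map $F(u)$ from the first
to the second is \emph{compatible} if $K_2(u)F(u)=F(u^{-1})K_1(u)$. The space
$\K^2$ always carries $\kappa$, and $V$ carries $K$.
\end{defn}

Compositions and $\K$-linear combinations of compatible maps are compatible.
Equation \eqref{untw} with $\eta=1$ says that the generators of $B$ are compatible.
On $\K^2$ the matrix $m(\la)$ is compatible, and by \eqref{left} so is
\begin{equation}\label{mtilde}
\tilde m=u^{-1}(1,\mu u)^\tp(\eps\mu^{-1}u,1)
=\begin{pmatrix}\eps\mu^{-1}&u^{-1}\\ \eps u&\mu\end{pmatrix}.
\end{equation}

\section{Classification of K-matrices}\label{S:main}

\subsection{The main result}\label{S:statement}

We first list the \emph{bare} K-matrices. Free parameters range over $\K^\times$.
The twisted ones are $K=\Id$ for A.1 and
\begin{align*}
K&=\sum_{i=1}^{N/2}\big(q^{1/2}e_{2i-1}e_{2i}^*-q^{-1/2}e_{2i}e_{2i-1}^*\big)
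&&\text{for A.2},\\
K&=\sum_{i=1}^{N/2}\big(u\,e_{i+N/2}\,e_i^*+e_i\,e_{i+N/2}^*\big)&&\text{for A.4}.
\end{align*}
In the other families put $\eps=-1$ for C.1 and BD.2, and $\eps=1$ otherwise. Then
\begin{equation}\label{K}
K(u)=\Id+\frac{u-u^{-1}}{f_1(u)}\Big(M_1+\frac{M_2}{f_2(u)}\Big),
\end{equation}
with the following data.

\smallskip\noindent\emph{Types A.3 and BCD.12.} The matrix $M_1$ multiplies
$v_1,\dots,v_\ell$ by $\la\mu u$, fixes the other standard basis vectors of $L$,
and vanishes on the planes and on $R$. The matrix $M_2$ is $m(\la)$ on each plane
and zero on $L\oplus R$, except that in type BD.2
\[
M_2v_{1'}=-\frac{\mu-\mu^{-1}}{u}\,v_{1'}\ \text{ if $0$ is a twin},\qquad
M_2v_{n'}=-(\la-\la^{-1})\,v_{n'}\ \text{ if $n$ is a twin}.
\]
In A.3 both $\la$ and $\mu$ are free. In BCD.12,
\begin{equation}\label{lamu}
\la=q^{N/2-r+e},\qquad \mu=q^{-\ell-e},\qquad
e=\begin{cases}0&\text{if }\eps=1,\\-\vartheta&\text{if }\eps=-1.\end{cases}
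\end{equation}
There are two exceptions, both for $\eps=-1$: $\la$ is free if $r=N/2$ or $n$ is a
twin, and $\mu$ is free if $\ell=0$ or $0$ is a twin.

\smallskip\noindent\emph{Type CD.4.} Let $V^+$ and $V^-$ be spanned by the $v_a$
and the $v_{a'}$, respectively. Then $M_1$ is the projection onto $V^-$. For
$1\le a\le\ell$, the matrix $M_2$ is $m(\la)$ in the basis $(v_a,v_{\bar a})$ and
$-u^{-1}m(\mu^{-1})$ in the basis $(v_{\bar a'},v_{a'})$. It kills the other basis
vectors. Here $\la$ is free and $\mu=q^{2\ell-n}\la$.

In type D.4 with $\ell=1$ there is a second free parameter $\alpha$. Then
$\mu=q^{2-n}\alpha\la$, and on $(v_1,v_n)$ the term $M_2/f_2$ is replaced by
$m(\alpha\la)/\big((\alpha\la)^{-1}+\alpha(\mu u)^{-1}\big)$.

\smallskip\noindent\emph{Non-quasistandard cases.} Keep \eqref{lamu}, and keep
\eqref{K} off the subspace $W$ specified below. Let $\nu,\nu_0$ be free, and put
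$\sigma=\nu+\nu^{-1}$ and $\sigma_0=\nu_0+\nu_0^{-1}$. In (N1) and (N2), $W$ has
basis $(v_{\ell+1},v_{\ell+2},w_{\ell+2},w_{\ell+1})$. Put
\[
Y(k,a_-,a_+)=\begin{pmatrix}
\eps\la(k+\sigma a_-)&-\eps\la a_-&-a_-&k\\
\eps\la a_-&\eps\la k&k&a_+\\
\eps a_-&\eps k&k/\la&a_+/\la\\
\eps k&-\eps a_+&-a_+/\la&(k-\sigma a_+)/\la\end{pmatrix}.
\]
Then, in (N1) and (N2) respectively,
\begin{align}
K|_W&=\Id+\frac{u-u^{-1}}{f_1(u)\,f_2(-\nu^2u)\,f_2(-\nu^{-2}u)}\;
Y\Big(f_2(u),\,-\frac\sigma\la,\,\frac{\eps\sigma}{\mu u}\Big),\label{N1}\\
K|_W&=\Id+\frac{(u-u^{-1})\,\la^2u^2}{\prod_{i,j=\pm1}f_1(\nu_0^i\nu^ju)}\;
Y\Big(\frac\la u-\frac u\la,\ \frac{\sigma u}\la-\sigma_0,\
\frac{\sigma\la}u-\sigma_0\Big).\label{N2}
\end{align}
In (N3), $W$ has basis $(v_n,e_0,v_{n'})$. With $z=\mu u$ and
$a=q^{1/4}(\nu-\nu^{-1})/\beta$,
\begin{equation}\label{N3}
K|_W=\diag(u^2h,1,h)-\frac g\delta\,\xi\xi^\tp,\qquad
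\xi=(\la z-1,\ a\beta^2,\ z^{-1}-\la)^\tp,
\end{equation}
where
$\delta=(\la z-1)^2/z-a^2\beta^2=(u/\mu)\,f_1(\nu^2/u)\,f_1(\nu^{-2}/u)$.
Formula \eqref{K} is recovered for $\nu^2=\nu_0^2=-1$ in (N1) and (N2), and for
$\nu^2=1$ in (N3).

\begin{thrm}\label{T:main}
Let $(X,\tau)$ be a diagram of Section~\ref{S:diagrams}, of any rank, and let $K$
be its bare K-matrix. Consider \eqref{tw} in types A.1, A.2, A.4, and \eqref{untw}
in all other types.
\begin{itemize}
\item[(i)] For each value of the free parameters there is a QP algebra with
diagram $(X,\tau)$ for which $(K,1)$ is a solution.
\item[(ii)] For every QP algebra with diagram $(X,\tau)$, a dressed version of $K$
is a solution for suitable $\eta$ and suitable values of the free parameters.
\item[(iii)] This solution is invertible. It is the only nonzero one, up to a factor
in $\K(u)$ and the substitution $(u,\eta)\mapsto(-u,-\eta)$.
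\end{itemize}
\end{thrm}

Part (iii) is Lemma~\ref{L:unique}. In Sections~\ref{S:tw}--\ref{S:nqs} we prove
(i) by choosing the $c_j$ and $s_j$, with $s_j=0$ unless stated otherwise. We shall
see that the invariants of the special orbits take all possible values,
independently, as the free parameters vary. Part (ii) then follows from
Lemma~\ref{L:dress} and \eqref{dress}.

\begin{rmk}\label{R:compare}
Our $f_1,f_2,\nu$ are called $k_1,k_2,\nu$ in \cite[Thm.~9.3]{RV1}, except that
$\nu$ is $\nu_1$ in (N2). In the notation used there, the matrices above are
\begin{align*}
Y&=f_2\widetilde M_2+\sigma\widetilde M_3
 +f_2(-\nu^2u)f_2(-\nu^{-2}u)\diag(\la\mu u,0,0,1)&&\text{in (N1)},\\
Y&=kM_2+a_-\widetilde M_3^-+a_+\widetilde M_3^+&&\text{in (N2)},\\
-(\mu/u)\,\xi\xi^\tp&=f_1(u^{-1})^2\widetilde M_2+a\beta^2\widetilde M_3
 &&\text{in (N3)}.
\end{align*}
The printed theorem disagrees in four places with the individual Results in
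\cite[Secs.~9.4--9.7]{RV1}, and we have followed the Results:
\begin{itemize}
\item in C.1 the sum defining $M_2$ stops at $i=\bar\ell-1$;
\item in D.2 the parameter $\la$ is free when $r\ge n-1$;
\item in D.4 with $\ell=1$ the two terms containing $M_2^\pm$ have the opposite
signs;
\item in (N1) the sign $\vartheta$ in $\widetilde M_2$ multiplies
$E_{\bar\ell-2,2-\bar\ell}$ rather than its transpose.
\end{itemize}
For CD.4 the two versions in \cite{RV1} also differ in the sign of the off-diagonal
entries. Both are valid, since they are related by the dressing matrix that is
$-1$ on $v_a,v_{a'}$ for $a\le\ell$ and $1$ elsewhere. The tables of $c_j,s_j$ in
\cite{RV1} are not used; the proof finds these constants.
\end{rmk}

\subsection{Twisted K-matrices of types A.1, A.2 and A.4}\label{S:tw}

On generators one sees that $\rho_{1/u}(S(b))^\tp=\rho_u(\varphi(b))$, where
$\varphi$ is the algebra automorphism $x_i\mapsto-q^{-1}y_i$, $y_i\mapsto-qx_i$,
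$k_i\mapsto k_i^{-1}$. So we need $KbK^{-1}=\varphi(b)$ on $V$. There are no special
orbits.

In A.1 take $c_j=1$. Then $b_j$ and $\varphi(b_j)$ both act as $y_j-qx_j$.

In A.4 take $c_j=q$. Then $b_j=y_j-qx_{j+N/2}$ and
$\varphi(b_j)=y_{j+N/2}-qx_j$ on $V$. The matrix $K$ is the shift
$e_i\mapsto e_{i-N/2}$, so it exchanges these two and inverts
$k_jk_{j+N/2}^{-1}$.

In A.2 take $c_j=q^3$. For even $j$, $T_{w_X}(x_j)$ is a combination of four words
in $x_{j-1},x_j,x_{j+1}$. Of these only $-q^{-1}x_{j-1}x_jx_{j+1}$ survives on $V$,
and only $-q^{-1}x_{j+1}x_jx_{j-1}$ survives after applying $\varphi$. Hence
\[
b_j=e_{j+1}e_j^*+q^2e_{j-1}e_{j+2}^*,\qquad
\varphi(b_j)=-q^{-1}e_{j+2}e_{j-1}^*-q\,e_je_{j+1}^*.
\]
Since $Ke_{2i}=q^{1/2}e_{2i-1}$ and $Ke_{2i-1}=-q^{-1/2}e_{2i}$, conjugation by $K$
takes the first to the second. It also agrees with $\varphi$ on $x_i,y_i,k_i$ for
odd $i$.

\subsection{Untwisted K-matrices of types A.3 and BCD.12}\label{S:chain}

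If $X=I\setminus\{0\}$ then $K=\Id$. By Lemma~\ref{L:max} we can choose $c_0$ so
that $b_0=(1+u^2)y_0$. This matrix is invariant under $u\mapsto u^{-1}$, and the
other generators are constant. We exclude this case from now on.

The matrix $K$ is $\kappa$ on each plane and $1$ on $R$. On $L$ it is $u^2h$ on
$v_1,\dots,v_\ell$ and $h$ on the other basis vectors. The one exception is at the
twins of type BD.2, which we postpone to Step~3. By Lemma~\ref{L:key} the following
maps $\iota:\K^2\to V$ and $\pi:V\to\K^2$ are compatible:
\begin{equation}\label{legs}
\begin{aligned}
\iota_a&=(v_a,w_a),&\pi_a&=(v_a^*,w_a^*)^\tp,\\
\iota_R&=v_{r+1}\,(1,-\la),&\pi_R&=(-\eps\la^{-1},1)^\tp\,v_{(r+1)'}^*,\\
\iota_L&=v_{\ell'}\,(\eps\mu^{-1}u,1),\qquad&\pi_L&=(1,\mu u)^\tp\,v_\ell^*.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 1: black nodes and Cartan generators.}
The Cartan generators of $B$ are diagonal and are scalar on each plane, so they
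commute with $K$. For a black node $a$ between $\ell$ and $r$ we have
$x_a=\iota_a\pi_{a+1}$ and $y_a=\iota_{a+1}\pi_a$. The other black $x_i,y_i$ act
within $R$ or within $L$. They are constant matrices in the standard basis of $R$,
and in the basis of $L$ obtained by replacing $v_a$ with $u^{-1}v_a$ for
$1\le a\le\ell$. Taking these bases at $u$ in the source and at $u^{-1}$ in the
target, $K$ is the scalar $1$ or $h$. So all these generators are compatible.

\smallskip\noindent\emph{Step 2: inner nodes.}
Call $j\in\{\ell,\ell+d,\dots,r\}$ \emph{inner}, unless $j=\ell$ and $L=0$, or
$j=r$ and $R=0$. For inner $j$ put
\begin{align*}
F_j(c)&=v_{j+1}v_j^*+c\,(\Theta v_{(j+1)'})(k_j\Theta v_{j'})^*,\\
G_j(c)&=v_{j'}v_{(j+1)'}^*+c\,(\Theta v_j)(\tilde k_j\Theta v_{j+1})^*.
\end{align*}
Since $\Theta$ is monomial, \eqref{bj} becomes
\[
b_j=F_j(-c_j),\quad b_{\tau(j)}=G_j(-c_{\tau(j)})\ \text{ in type A},\qquad
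b_j=F_j(c_j)-G_j(c_j)\ \text{ otherwise},
\]
with an overall factor $\beta$ for $j=n$ in type B. For any constants
$p_\pm,\tilde p_\pm$ we have the factorizations
\begin{align*}
F_j(p_+p_-)&=\big(v_{j+1},\ p_+\Theta v_{(j+1)'}\big)\,
 \big(v_j^*,\ p_-(k_j\Theta v_{j'})^*\big)^\tp,\\
G_j(\tilde p_+\tilde p_-)&=\big(\tilde p_-\Theta v_j,\ v_{j'}\big)\,
 \big(\tilde p_+(\tilde k_j\Theta v_{j+1})^*,\ v_{(j+1)'}^*\big)^\tp.
\end{align*}
The factors containing $p_+,\tilde p_+$ involve only the piece of $V$ to the right
of $j$, and the other two involve only the piece to its left. By
Lemma~\ref{L:Theta}, the choices below turn all four factors into maps from
\eqref{legs}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc|ccc}
&p_+&\tilde p_+&\text{factors}&p_-&\tilde p_-&\text{factors}\\ \hline
\text{plane, A.3}&1&1&\iota_{j+1},\ \pi_{j+1}&1&1&\pi_j,\ \iota_j\\
\text{plane, BCD.1}&1&q^{-1}&\iota_{j+1},\ \pi_{j+1}&q^{-1}&1&\pi_j,\ \iota_j\\
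\text{plane, BCD.2}&-1&q&\iota_{j+1},\ -\pi_{j+2}&-q&1&\pi_j,\ \iota_{j-1}\\
\text{block}&-\dfrac{\la}{\gamma_R}&-\dfrac{\eps\zeta_R}{\la\gamma_R}&\iota_R,\ \pi_R&
\dfrac{\mu\zeta_L}{\gamma_L}&\dfrac{\eps}{\mu\gamma_L}&\pi_L,\ \iota_L
\end{array}
\]
The last row is used for $p_+,\tilde p_+$ when $j=r$, and for $p_-,\tilde p_-$ when
$j=\ell$. Thus $F_j(p_+p_-)$ and $G_j(\tilde p_+\tilde p_-)$ are compatible.

In type A take $c_j=-p_+p_-$ and $c_{\tau(j)}=-\tilde p_+\tilde p_-$. Both equal
$-1$ for $\ell<j<r$. Their ratio is a nonzero constant times $\mu^2$ at $j=\ell<r$,
times $\la^2$ at $j=r>\ell$, and times $(\la\mu)^2$ at $j=\ell=r$.

In the other types take $c_j=p_+p_-$. We then need
$p_+p_-=\tilde p_+\tilde p_-$, that is, $\tilde p_+/p_+=p_-/\tilde p_-$. For planes
both ratios equal $q^{-1}$ if $d=1$ and $-q$ if $d=2$. For blocks they are
$\eps\zeta_R\la^{-2}$ and $\eps\zeta_L\mu^2$. By Lemma~\ref{L:Theta} and
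\eqref{lamu} both equal $\eps\vartheta q^{-\vartheta-2e}$, which is again $q^{-1}$
if $d=1$ and $-q$ if $d=2$. This is the origin of the exponents in \eqref{lamu}.

\smallskip\noindent\emph{Step 3: twins.}
At a twin, $b_0=Z_Lb_1Z_L$ or $b_n=Z_Rb_{n-1}Z_R$, with the parameter of the twin
inserted. If $d=1$ then $Z_L$ and $Z_R$ are compatible, and we take $c_0=c_1$ or
$c_n=c_{n-1}$. Now let $d=2$, so that $\eps=-1$.

Suppose $n$ is a twin. Then $K$ is $1$ on $v_n$ and $1+g\tr m(\la)$ on $v_{n'}$.
Since $m(\la)=\tr m(\la)+m(\la^{-1})$, the maps $\iota_R,\pi_R$ are compatible if
formed with $\la$ when they involve $v_n$, and with $\la^{-1}$ when they involve
$v_{n'}$. So Step~2 applies to $b_{n-1}$ with
$\tilde p_+/p_+=\eps\zeta_R=-q$. It applies to $b_n$ after exchanging $v_n,\la$
with $v_{n'},\la^{-1}$. We get $c_{n-1}/c_n=\la^2$.

Suppose $0$ is a twin. The product $f_1f_2=\mu+\mu^{-1}-\la/u-u/\la$ is invariant
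under $\mu\mapsto\mu^{-1}$, and hence so are $g$ and $\kappa$. The eigenvalue of $K$
on $v_{1'}$ is $1+gf_2-g(\mu-\mu^{-1})/u$, which is $h$ with $\mu$ inverted. So
$\pi_L$ is compatible as it stands, and $\iota_L$ is compatible with $\mu$
inverted. Step~2 applies to $b_1$ with $p_-/\tilde p_-=\eps\zeta_L=-q$. As
$Z_L(u^{-1})KZ_L(u)$ is $K$ with $\mu$ inverted, it also applies to $b_0$. We get
$c_1/c_0=\mu^2$.

\smallskip\noindent\emph{Step 4: empty blocks.}
There remain $b_r$ when $R=0$, and $b_0$ when $L=0$.

In types A.3, C.1 and BD.2, such a generator $b_j$ acts on each of the $d$ adjacent
planes by
\[
\begin{pmatrix}-s_jq_j^{-1}&-c_jq_j\\1&-s_jq_j\end{pmatrix}\ \ (j=r),\qquad
\begin{pmatrix}-s_jq_j&u^{-1}\\-c_jq_ju&-s_jq_j^{-1}\end{pmatrix}\ \ (j=0),
\]
and by $-s_j$ on all other basis vectors. Take $c_j=-\eps q_j^{-1}$, and let
$(q_j-q_j^{-1})s_j$ be $\la-\eps\la^{-1}$ or $\mu-\eps\mu^{-1}$, respectively. The
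two matrices then differ by scalars from $\eps m(\la)$ and $\tilde m$, so they are
compatible. The invariant $s_j^2/c_j$ takes every value.

In types C.2 and BD.1 we have $\eps=1$, with $\la=1$ if $R=0$ and $\mu=1$ if $L=0$.
In C.2 take $c_j=q$, which gives
\[
b_n=\iota_{n-1}\,(m(1)-1)\,\pi_n,\qquad b_0=-\iota_1\,(\tilde m-1)\,\pi_2 .
\]
In BD.1 take $c_n=c_{n-1}$ or $c_0=c_1$, so that $b_n=Z_Rb_{n-1}Z_R$ or
$b_0=Z_Lb_1Z_L$. These are compatible because $Z_R$ is $m(1)-1$ on $P_n$ and $Z_L$
is $1-\tilde m$ on $P_1$.

\subsection{Untwisted K-matrices of type CD.4}

The Cartan generators of $B$ are scalar on each $2\times2$ block of $K$, so they
commute with $K$.

Let $\ell=0$. Then $K$ is $1$ on $V^+$ and $h$ on $V^-$, so it commutes with the
black generators. By Lemma~\ref{L:max} we can choose $c_0,c_n$ so that
$b_0=(1-\la\mu u)\,y_0$ and $b_n=(1-u/\la\mu)\,y_n$. These are compatible by the
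definition of $h$, and $c_0/c_n$ is a nonzero constant times $(\la\mu)^2$.

Let $\ell>0$ and $D=n-2\ell$. The generators at the nodes $0<j<n$ are constant and
preserve $V^\pm$. On $V^+$ they act as in type A.3 with $N=t=n$ and with $(0,\ell)$
in place of $(\ell,r)$. By Section~\ref{S:chain} they commute with the matrix that
is $m(\la)$ on the planes $(v_a,v_{\bar a})$ and zero elsewhere, if we take
$c_j=c_{n-j}=-1$ for $0<j<\ell$ and
\begin{equation}\label{cap}
\begin{aligned}
c_\ell&=\la,&c_{n-\ell}&=-(-q)^D\la^{-1}&&\text{if }D>0,\\
c_\ell&=-q^{-1},\quad&s_\ell&=(\la-\la^{-1})/(q-q^{-1})\quad&&\text{if }D=0.
\end{aligned}
\end{equation}
In the basis $v_{n'},\dots,v_{1'}$ of $V^-$, the elements $x_j,y_j,k_j$ act as
$-x_{n-j},-y_{n-j},k_{n-j}$ do on $V^+$. If $D>0$ then $T_{w_X}(x_\ell)$ and
$T_{w_X}(x_{n-\ell})$ have degree $D$. So passing from $V^+$ to $V^-$ exchanges
$c_\ell$ and $c_{n-\ell}$ and multiplies them by $(-1)^{D-1}$. If $D=0$ it negates
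$s_\ell$. In both cases the result is \eqref{cap} with $q^D\la^{-1}=\mu^{-1}$ in
place of $\la$. Hence these generators commute with $K$. The invariant of the orbit
of $\ell$ takes every value.

It remains to treat $b_0$ and $b_n$. For $1\le a\le\ell$ put
\[
\iota_a=(v_a,v_{\bar a}),\qquad \iota_a'=(-u\,v_{a'},v_{\bar a'}),
\]
and let $\pi_a,\pi_a'$ be the dual pairs of covectors. On $(v_{\bar a'},v_{a'})$ we
have $K=h-gu^{-1}m(\mu^{-1})$. Therefore
\[
K(u)\,\iota_a'(u)=\iota_a'(u^{-1})\big(h\diag(u^2,1)+g\,m(-\mu u)\big)
=\iota_a'(u^{-1})\,\kappa(u)
\]
by \eqref{key}. So $\iota_a,\pi_a,\iota_a',\pi_a'$ are all compatible. Taking
$c_0=c_n=-\vartheta$, we get
\begin{align*}
b_n&=\iota_1'\pi_1,&b_0&=-\iota_1\pi_1'&&\text{in type C},\\
b_n&=\iota_1'\pi_2-\iota_2'\pi_1,&b_0&=\iota_2\pi_1'-\iota_1\pi_2'
&&\text{in type D with }\ell\ge2.
\end{align*}

Finally let $\ell=1$ in type D. Let $K[a,b]$ act as $\kappa_{a,\,q^{-D}b}$ in the
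basis $\iota_1$, as $\kappa_{b,\,q^{-D}a}$ in the basis $\iota_1'$ (taken at $u$ in
the source and $u^{-1}$ in the target), and as $1$ and $h$ on the remaining basis
vectors of $V^+$ and $V^-$. The two blocks have the same $f_1$, and
$K=K[\alpha\la,\la]$. As above, $K[a,b]$ commutes with the generators at the nodes
$0<j<n$ if \eqref{cap} holds with $a$ in place of $\la$. The involution $Z=Z_LZ_R$
exchanges $\iota_1$ and $\iota_1'$, so $Z(u^{-1})K[a,b]Z(u)=K[b,a]$. It also
conjugates $b_1,b_{n-1}$ to $b_0,b_n$. Hence the latter are compatible if $c_0,c_n$
are given by \eqref{cap} with $b$ in place of $\la$. The two invariants are nonzero
constants times $a^2$ and $b^2$.

\subsection{Untwisted K-matrices for non-quasistandard QP algebras}\label{S:nqs}

Put $j=\ell+1$ and keep the $c_i$ of Section~\ref{S:chain}. The generators at the
special nodes preserve $W$ and are scalar on the other basis vectors. Step~1 is
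unchanged. The generators at the other white nodes are built from the compatible
involutions of Step~3 and from $\iota_R\pi_r$, $\iota_r\pi_R$, $\iota_j\pi_L$ and
$\iota_L\pi_j$. So it suffices to check compatibility of the special generators on
$W$, together with the following two conditions:
\begin{itemize}
\item[(R)] in (N1) and (N2), the identities \eqref{right} hold for $K$ in place of
$\kappa$, when the columns and rows are read in the basis $(v_r,w_r)$;
\item[(L)] in (N1) and (N3), the identities \eqref{left} hold in the same way in the
basis $(v_j,w_j)$.
\end{itemize}
The values of $s_i$ chosen below visibly give all values of the invariants.

\smallskip\noindent\emph{Cases (N1) and (N2).}
Here $c_j=q^{-1}$. Take $s_j=\sigma/(q-q^{-1})$ and let $A=(b_j+qs_j)|_W$. Then
\[
Av_j=\sigma v_j+v_{j+1},\quad Av_{j+1}=-v_j,\qquad
Aw_j=w_{j+1},\quad Aw_{j+1}=\sigma w_{j+1}-w_j.
\]
Thus $A+A^{-1}=\sigma$, and $W$ is a free module with basis $(v_{j+1},w_j)$ over
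the two-dimensional algebra $\mathcal A=\K[A]$. Let $\hat\kappa$ be the matrix of
Section~\ref{S:two} over $\mathcal A$, in this basis, with parameters
\[
\hat\eps=-\eps,\qquad\hat\la=-\la A,\qquad
\hat\mu=-\mu A^{-1}\ \text{ in (N1)},\qquad \hat\mu=-\nu_0\ \text{ in (N2)}.
\]
We show that $\hat\kappa$ has the required properties and then that it equals
$K|_W$.

Being $\mathcal A$-linear, $\hat\kappa$ commutes with $b_j$. Let
$\phi:\mathcal A\to\K$ be the linear map with $\phi(1)=1$ and $\phi(A)=0$. On
$x\,v_{j+1}+y\,w_j$ the covectors $v_{j+1}^*,v_j^*,w_j^*,w_{j+1}^*$ take the values
$\phi(x),\phi(Ax),\phi(y),-\phi(Ay)$. Hence
\begin{align*}
v_{j+1}-\eps\la w_{j+1}&=(1,-\hat\eps\hat\la)^\tp,&
v_{j+1}^*-\la w_{j+1}^*&=\phi\circ(1,-\hat\la),\\
\intertext{and in (N1), where $\hat h=h$, also}
v_j+\mu u\,w_j&=-A\,(1,\hat\mu u)^\tp,&
\eps\mu^{-1}u\,v_j^*+w_j^*&=\phi\circ(\hat\eps\hat\mu^{-1}u,1).
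\end{align*}
So (R) and (L) follow from Lemma~\ref{L:key} over $\mathcal A$.

In (N2) we have $c_0=q^{-1}$, and we take $s_0=\sigma_0/(q-q^{-1})$. Nodes $0$ and
$1$ are not joined, so $b_0$ commutes with $b_1$ and is $\mathcal A$-linear. In the
basis $(v_2,w_1)$ its matrix is
$\left(\begin{smallmatrix}-qs_0&-u^{-1}\\u&-q^{-1}s_0\end{smallmatrix}\right)$.
This is a scalar minus the matrix \eqref{mtilde} for $(\hat\eps,\hat\mu)$, so $b_0$
is compatible.

To identify $\hat\kappa$, note that
\[
\hat f_1=f_1,\quad \hat f_2=\frac{\eps A}{\mu u}-\frac1{\la A}\ \text{ in (N1)},
\qquad
\hat f_1\hat f_2=\frac{\la A}u+\frac u{\la A}-\sigma_0\ \text{ in (N2)}.
\]
Let $p$ be the image of $\hat f_2$, respectively $\hat f_1\hat f_2$, under
$A\mapsto A^{-1}$. Multiplying that element by $p$ gives the scalar
$f_2(-\nu^2u)f_2(-\nu^{-2}u)$, respectively
$(\la u)^{-2}\prod f_1(\nu_0^{\pm1}\nu^{\pm1}u)$. Also $p=kA^{-1}+a_-=a_+-kA$, where
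$k,a_-,a_+$ are the arguments of $Y$ in \eqref{N1} or \eqref{N2}. So we only need
$p\,\hat m(\hat\la)=Y(k,a_-,a_+)$. With $y=-v_j-\la^{-1}w_j$, the map
$\hat m(\hat\la)$ sends $v_j,v_{j+1},w_{j+1},w_j$ to
$-\eps\la Ay,\ \eps\la y,\ y,\ A^{-1}y$. Now
\[
py=-a_-v_j+k\,v_{j+1}+\la^{-1}k\,w_{j+1}-\la^{-1}a_+w_j
\]
is the third column of $Y$. Applying $-\eps\la A$, $\eps\la$ and $A^{-1}$ to it, and
using $a_+-a_-=\sigma k$, gives the other three.

\smallskip\noindent\emph{Case (N3).}
Here $\la=q^{1/2}$, $\beta^2=\la+\la^{-1}$ and $c_n=-1$. Condition (L) holds because
$(1,0,z)\,\xi=0$. Take $s_n=a\beta/(\la-\la^{-1})$. On $W$ we then have
$b_n+s_n=\beta C$ and $K=\Id+g(\Lambda-\xi\xi^\tp/\delta)$, where
\[
C=\begin{pmatrix}a/\la&1&0\\1&0&-\la\\0&-\la&-a\la\end{pmatrix},\qquad
\Lambda=(z+\la)\diag\big(1,0,(\la z)^{-1}\big).
\]
Since $C\xi=(z+\la)\,(a,\ \la-z^{-1},\ -a/z)^\tp$ and $C$ is symmetric,
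\[
\frac{[C,\xi\xi^\tp]}{\delta}=\frac{(C\xi)\xi^\tp-\xi(C\xi)^\tp}{\delta}
=-(z+\la)\begin{pmatrix}0&1&0\\-1&0&z^{-1}\\0&-z^{-1}&0\end{pmatrix}=[C,\Lambda].
\]
Hence $K$ commutes with $b_n$. This completes the proof of
Theorem~\ref{T:main}.\qed

\section{Application to the reflection equation}\label{S:RE}

The passage from \eqref{untw} or \eqref{tw} to the corresponding reflection
equation is the Schur's lemma argument of \cite{DG,DM}; see
\cite[Sec.~6.2]{RV1}. It assumes that $\rho_u\otimes\rho_v$ is generically
irreducible over $B$. This is not part of Theorem~\ref{T:main}, but the degeneration
used above also proves it. For general results of this kind see \cite{AV2,HJ}.

\begin{prop}
The matrices $(\rho_u\otimes\rho_v)\Delta(B)$ span $\End(V\otimes V)$ over
$\K(u,v)$.
\end{prop}

\begin{proof}
Put $u=z^H$ and $v=(zw)^H$ and let $z\to0$ as in Lemma~\ref{L:unique}. It suffices
to show that the matrices $Y_i=1\otimes y_i+w\,y_i\otimes k_i^{-1}$, taken in
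$\rho_1\otimes\rho_1$, generate $\End(V\otimes V)$ over $\K(w)$. Let $\mathcal D_0$
be the algebra of values at $w=0$ of those generated elements that are regular
there. It contains each $1\otimes y_i$, hence $1\otimes\End(V)$. Let
$e\in\{2,3\}$ be least with $y_i^e=0$ on $V$. The value of $w^{-1}Y_i^e$ at $w=0$ is
a nonzero multiple of $y_i\otimes y_i^{e-1}$. Multiplying on both sides by
$1\otimes\End(V)$ shows that $y_i\otimes1\in\mathcal D_0$. So
$\mathcal D_0=\End(V\otimes V)$, and the claim follows.
\end{proof}

\end{document}
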